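\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{{\rm Re\,}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ct}{\widetilde{C}_\phi}

\begin{document}

\title[Numerical ranges of inner composition operators]{Numerical ranges of composition operators induced by inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an inner function on the open unit disc $\U$, and let $W(C_\phi)$ be the numerical range of the composition operator that it induces on the Hardy space $H^2(\U)$. We prove that the closure of $W(C_\phi)$ is a disc if and only if $\phi$ is not an automorphism of finite order. In particular, we prove the conjecture of Bourdon and Shapiro that an elliptic automorphism of finite order never yields a disc. For such automorphisms we determine $W(C_\phi)$ exactly, whatever the order: conjugation by a unitary weighted composition operator leads to an explicit algebraic equation for the support function. We also show that $W(C_\phi)$ is open for every automorphism other than a rotation, and for every inner function that fixes a point of $\U$ but moves the origin. For hyperbolic automorphisms with a given multiplier, the numerical radius equals the spectral radius precisely when the chord joining the fixed points lies within a certain positive distance of the origin.
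\end{abstract}

\maketitle

\section{Introduction}

Let $\U$ be the open unit disc and let $H^2=H^2(\U)$ be its Hardy space. Each analytic selfmap $\phi$ of $\U$ induces a bounded operator $C_\phi f=f\circ\phi$ on $H^2$. We are concerned with the numerical range
$$
W(C_\phi)=\{\langle C_\phi f,f\rangle : f\in H^2,\ \|f\|=1\}
$$
when $\phi$ is inner, that is, when its radial limits have modulus $1$ almost everywhere. We write $\phi^{[j]}$ for the $j$-th iterate of $\phi$. If $\phi^{[n]}$ is the identity for some $n\ge1$, the least such $n$ is the {\it order} of $\phi$. Otherwise $\phi$ has {\it infinite order}. The maps of finite order are the identity and the elliptic automorphisms whose multiplier is a root of unity.

When $\phi(0)=0$ the answer is simple. A rotation induces a diagonal operator, and for any other inner function fixing $0$ one has $W(C_\phi)=\U\cup\{1\}$; see \cite{Mat1}. Numerical ranges are not similarity invariants, however, and the problem changes when $\phi(0)\ne0$. Bourdon and Shapiro \cite{BS} showed that the closure of $W(C_\phi)$ is a disc centered at $0$ for each automorphism of infinite order, and is bounded by an ellipse with foci $\pm1$ for order two. The ellipse was identified, and shown to be disjoint from $W(C_\phi)$, in \cite{Abd,Mat2}. For hyperbolic automorphisms with antipodal fixed points, \cite{BS} gives the radius of the disc and shows that the disc is open, but for other automorphisms of infinite order both matters were left unresolved. Bourdon and Shapiro also conjectured that {\it an elliptic automorphism of finite order never produces a disc.}

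The relation $C_\phi^n=I$ cannot by itself settle this conjecture, since some cube roots of the identity have circular numerical range \cite{HMPRS}. Patton \cite{Pat} represented $C_\phi$ as a block Toeplitz operator and proved the conjecture for order three. Heydari and Abdollahi \cite{HA} proved it for a large class of automorphisms, and Patton and her students proved it for order four (see the account in \cite{GZ}). Gao and Zhou \cite{GZ} found the exact shape for order three. To our knowledge the general conjecture has remained open, and the shape has not been found for any order above three. For inner functions that are not automorphisms, Matache \cite{Mat3} proved circularity when $\phi$ is of hyperbolic or of parabolic automorphic type. This leaves out the maps with a nonzero interior fixed point and the parabolic maps of zero hyperbolic step.

Our approach comes from Bourdon and Narayan's study of normal weighted composition operators \cite{BN}. They attach to each automorphism a weight that makes the resulting operator unitary, and they conjugate by such operators to move a fixed point to the origin. Being unitary, this conjugation preserves the numerical range. It turns an elliptic $C_\phi$ into a weighted rotation with a linear fractional weight, and for that operator the numerical range can be computed.

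In Section~\ref{SCircle} we show that, for every inner $\phi$, the closure of $W(C_\phi)$ is unchanged when $H^2$ is enlarged to $L^2(\partial\U)$. The proof also shows that this closure is a disc whenever $\phi$ has infinite order, and we characterize its radius by a scalar recursion. Section~\ref{SFinite} contains the proof of the Bourdon--Shapiro conjecture, together with an equation for the support function of $W(C_\phi)$ that is valid for every finite order. It follows from this equation that the boundary contains no circular arc at all. In Section~\ref{SOpen} we prove that $W(C_\phi)$ is open when $\phi(0)\neq0$ and $\phi$ either fixes a point of $\U$ or has zero hyperbolic step. The last section proves openness for parabolic and hyperbolic automorphisms, and shows that in the hyperbolic case the numerical radius equals the spectral radius for a whole interval of positions of the fixed points, not only for the antipodal one.

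\section{Preliminaries}\label{SPrelim}

We fix notation, record the standard facts that we need, and prove three lemmas.

\subsection{Support functions}
For a bounded Hilbert space operator $T$, the set $W(T)$ is convex. Its closure is therefore determined by the {\it support function}
$$
h(\theta)=\sup\{\Re(e^{i\theta}z): z\in W(T)\},
$$
which is the largest point of the spectrum of $\Re(e^{i\theta}T)=(e^{i\theta}T+e^{-i\theta}T^*)/2$. The {\it numerical radius} $w(T)=\sup\{|z|:z\in W(T)\}$ is at least the spectral radius. It satisfies $\|T\|\le 2w(T)$ and Berger's inequality $w(T^j)\le w(T)^j$. For these facts see \cite[Chapter 22]{Hal}. From now on, $h$ denotes the support function of $W(C_\phi)$.

\subsection{Inner functions acting on the circle}
Let $m$ be normalized arc length on $\partial\U$, and regard $H^2$ as a subspace of $L^2=L^2(m)$. A nonzero $f\in H^2$ satisfies $\log|f|\in L^1$, and in particular is nonzero a.e. Let $P_z$ be the Poisson kernel for $z\in\U$, and let $P[u]$ be the Poisson integral of $u$. For inner $\phi$ one has
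\begin{equation}\label{PI}
P[u\circ\phi]=P[u]\circ\phi\qquad(u\in L^1),
\end{equation}
where on the left $\phi$ denotes the boundary function; see Nordgren \cite{Nor}. Thus $m\circ\phi^{-1}=P_{\phi(0)}\,m$, and
$$
\Ct u=u\circ\phi
$$
defines a bounded operator on $L^2$ whose restriction to $H^2$ is $C_\phi$. Its adjoint $L=\Ct^{\,*}$ preserves positivity, maps $L^\infty$ into itself, and satisfies
\begin{equation}\label{TO}
L1=P_{\phi(0)},\qquad \int v\,|u\circ\phi|^2\,dm=\int (Lv)\,|u|^2\,dm\quad(v\in L^\infty,\ u\in L^2).
\end{equation}
We also use two formulas from \cite{Nor} (see also \cite{CM}). For inner $\phi$,
$$
\|C_\phi\|^2=\frac{1+|\phi(0)|}{1-|\phi(0)|}.
$$
For a hyperbolic automorphism with attracting fixed point $\xi$, the spectral radius of $C_\phi$ is $\phi'(\xi)^{-1/2}$.

\subsection{Moving a fixed point to the origin}
For $p\in\U$ put
$$
\alpha_p(z)=\frac{p-z}{1-\bar pz},\qquad k_p(z)=\frac{\sqrt{1-|p|^2}}{1-\bar pz},\qquad U_pf=k_p\cdot f\circ\alpha_p .
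$$
The operator $U_p$ is unitary on $H^2$ by \cite[Theorem 6]{BN}. Since $|k_p|^2=|\alpha_p'|$ on $\partial\U$, the same formula defines a unitary operator on $L^2$. The identity $k_p\circ\alpha_p=1/k_p$ gives $U_p^2=I$. The next lemma applies the conjugation used in the proof of \cite[Theorem 10]{BN}.

\begin{lemma}\label{LConj}
Let $\phi$ be an elliptic automorphism with fixed point $p\in\U$, and put $\rho=|p|$ and $\lambda=\phi'(p)$. There is a unitary operator on $L^2$, mapping $H^2$ onto itself, that conjugates $\Ct$ to the operator
\begin{equation}\label{VDef}
(Vf)(z)=\frac{1-\rho\lambda z}{1-\rho z}\,f(\lambda z).
\end{equation}
\end{lemma}

\begin{proof}
After conjugating by a rotation, we may assume $p=\rho$. We have $\phi(\alpha_p(z))=\alpha_p(\lambda z)$, and so
$$
(U_p\Ct U_pf)(z)=k_p(z)\,k_p(\alpha_p(\lambda z))\,f(\lambda z)=\frac{k_p(z)}{k_p(\lambda z)}f(\lambda z)=(Vf)(z).\qedhere
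$$
\end{proof}

\subsection{Two facts about inner functions}

\begin{lemma}\label{LPow}
If $b$ is a nonconstant inner function and $v\in L^2$, then the distance from $b^Kv$ to $H^2$ tends to $0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Multiplication by $b^K$ is an isometry that preserves $H^2$, so by linearity and density it suffices to take $v=z^{-j}$ with $j\geq1$. The distance is then the $\ell^2$ norm of the first $j$ Maclaurin coefficients of $b^K$. These tend to $0$ because $b^K\to0$ uniformly on compact subsets of $\U$.
\end{proof}

\begin{lemma}\label{LSweep}
Let $\phi$ be an inner function of infinite order. There are arcs $B\subset\partial\U$ of arbitrarily small length such that, for a.e.\ $\zeta\in\partial\U$, some point $\phi^{[j]}(\zeta)$ with $j\ge0$ lies in $B$.
\end{lemma}

\begin{proof}
If $\phi$ has no fixed point in $\U$, let $B$ be any open arc containing its Denjoy--Wolff point. By (\ref{PI}),
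$$
m\{\zeta:\phi^{[j]}(\zeta)\in B\}=P[1_B](\phi^{[j]}(0))\longrightarrow1 .
$$

If $\phi$ fixes $p\in\U$, let $B$ be any open arc, let $E$ be the set of points whose orbit meets $B$, and put $H=P[1_E]$. Since $1_E\circ\phi\le1_E$, the harmonic function $H-H\circ\phi$ is nonnegative. It vanishes at $p$, so $H\circ\phi=H$. When $\phi$ is not an automorphism, its iterates converge to $p$, and hence $H\equiv H(p)$. When $\phi$ is an automorphism, it is conjugate to an irrational rotation. Then $H\circ\alpha_p$ is constant on each circle about $0$, and again $H\equiv H(p)$. Thus $1_E$ is a.e.\ constant. As $E\supset B$, we have $m(E)=1$.
\end{proof}

\section{From the Hardy space to the circle}\label{SCircle}

Bourdon and Shapiro obtained circular symmetry by multiplying by inner eigenfunctions of $C_\phi$. A general inner $\phi$ has no suitable eigenfunctions. We use instead unimodular functions that are eigenfunctions off a small set and are nearly analytic. They are built from first entrance times, as in Rokhlin's lemma in ergodic theory.

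\begin{theorem}\label{TTrans}
For every inner function $\phi$, the sets $W(C_\phi)$ and $W(\Ct)$ have the same closure. If $\phi$ has infinite order, this closure is a disc centered at the origin.
\end{theorem}

\begin{proof}
Clearly $W(C_\phi)\subset W(\Ct)$. Fix a unit vector $u\in L^2$.

Suppose that $\phi$ has finite order $n$ and fixes $p\in\U$. Then $\chi_K=\alpha_p^{nK}$ satisfies $\chi_K\circ\phi=\chi_K$, so
$$
\langle\Ct(\chi_Ku),\chi_Ku\rangle=\langle\Ct u,u\rangle .
$$
By Lemma~\ref{LPow}, the distance from the unit vector $\chi_Ku$ to $H^2$ tends to $0$. Hence $\langle\Ct u,u\rangle$ lies in the closure of $W(C_\phi)$.

Now suppose that $\phi$ has infinite order, and fix $\theta\in\R$ and $\epsilon>0$. Choose an arc $B$ as in Lemma~\ref{LSweep}, so short that $\int_B|u\circ\phi|\,|u|\,dm<\epsilon$. Let $N(\zeta)$ be the least $j\ge0$ with $\phi^{[j]}(\zeta)\in B$, and define
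$$
\chi_K(\zeta)=e^{-i\theta N(\zeta)}\bigl(\phi^{[N(\zeta)]}(\zeta)\bigr)^K .
$$
This function is unimodular a.e. Off $B$ we have $N\circ\phi=N-1$, and therefore $\chi_K\circ\phi=e^{i\theta}\chi_K$. It follows that
\begin{equation}\label{Gauge}
\bigl|\langle\Ct(\chi_Ku),\chi_Ku\rangle-e^{i\theta}\langle\Ct u,u\rangle\bigr|\le2\epsilon\qquad\text{for all }K.
\end{equation}
On the other hand,
$$
\chi_Ku=\sum_{j=0}^\infty e^{-ij\theta}\,(\phi^{[j]})^K\,u\,1_{\{N=j\}} .
$$
The terms are orthogonal and their norms do not depend on $K$, so the series converges in $L^2$ uniformly in $K$. Applying Lemma~\ref{LPow} to each term, we see that the distance from $\chi_Ku$ to $H^2$ tends to $0$. By (\ref{Gauge}), the point $e^{i\theta}\langle\Ct u,u\rangle$ is within $2\epsilon$ of the closure of $W(C_\phi)$, and $\epsilon$ is arbitrary.

Thus the two closures agree and are invariant under all rotations. A compact convex set with this invariance is a disc centered at $0$.
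\end{proof}

The passage to $L^2$ also gives the radius. Ando \cite{And} characterized the numerical radius of an operator by means of an operator recursion. For $\Ct$, formula (\ref{TO}) turns a recursion of this kind into one for scalar functions. Given $r>0$, set
$$
d_0=2r,\qquad d_{j+1}=2r-L(1/d_j),
$$
continuing for as long as $d_j$ has positive essential infimum. Call $r$ {\it admissible} if the process never stops.

\begin{proposition}\label{PRad}
For every inner function $\phi$, the numerical radius $w(C_\phi)$ is the infimum of the admissible numbers.
\end{proposition}

\begin{proof}
Put $w=w(C_\phi)=w(\Ct)$. For $u_0,\dots,u_N\in L^2$, let
$$
\mathcal E=2r\sum_{j=0}^N\|u_j\|^2-2\,\Re\sum_{j=0}^{N-1}\langle\Ct u_{j+1},u_j\rangle .
$$
If $d_0,\dots,d_{N-1}$ have positive essential infima, then (\ref{TO}) gives
\begin{equation}\label{SOS}
\mathcal E=\sum_{j=0}^{N-1}\bigl\|d_j^{1/2}u_j-d_j^{-1/2}\Ct u_{j+1}\bigr\|^2+\int d_N|u_N|^2\,dm .
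\end{equation}

Let $r>w$. Apply the inequality $\Re(e^{it}\Ct)\le w$ to the vector $\sum_je^{-ijt}u_j$ and average over $t$. This yields $\mathcal E\ge2(r-w)\sum_j\|u_j\|^2$. Given $u_N$, choose $u_{N-1},\dots,u_0$ so that the squared norms in (\ref{SOS}) vanish. We find that $d_N\ge2(r-w)$ a.e. By induction, $r$ is admissible.

Conversely, if $r$ is admissible, then $\mathcal E\ge0$ for all $N$. Take every $u_j$ equal to $|u|$, where $u$ is a unit vector, and let $N\to\infty$. We obtain $r\ge\langle\Ct|u|,|u|\rangle\ge|\langle\Ct u,u\rangle|$, so $r\ge w$.
\end{proof}

When $\phi$ is an automorphism, $Lv=P_{\phi(0)}\cdot v\circ\phi^{-1}$. In that case the functions $d_j$ are the successive convergents of the continued fraction
$$
2r-\cfrac{P_{\phi(0)}(\zeta)}{2r-\cfrac{P_{\phi(0)}(\phi^{-1}(\zeta))}{2r-\cdots}}\ .
$$

\section{Automorphisms of finite order}\label{SFinite}

A rotation of order $n$ has as numerical range the convex hull of the $n$-th roots of unity. We therefore assume throughout this section that $\phi$ has order $n\ge2$ and that its fixed point $p\in\U$ is nonzero. Write
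$$
\rho=|p|,\qquad \lambda=\phi'(p)=e^{i\omega},\qquad 0<\omega<2\pi,
$$
so that $\lambda$ is a primitive $n$-th root of unity. For $x\in\R$ and $k\in\Z/n\Z$, let
$$
y_k=y_k(x)=|1-\rho e^{i(x+k\omega)}|^2 .
$$
Define a cyclic weighted shift $A(x)$ on $\C^n$ by
$$
(A(x)b)_k=\sqrt{y_{k+1}/y_k}\;b_{k+1}.
$$
The weights have product $1$. A reduction to $n\times n$ matrices is already present in Patton's block Toeplitz representation \cite{Pat}. The conjugation of Lemma~\ref{LConj} supplies these matrices in a particularly convenient form.

\begin{proposition}\label{PFib}
For each $\theta$, the number $h(\theta)$ is the maximum over $x\in\R$ of the largest eigenvalue of $\Re(e^{i\theta}A(x))$. Moreover, $h(\theta)>0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{TTrans} and Lemma~\ref{LConj}, $h$ is the support function of the numerical range of $V$ on $L^2$. Conjugating $V$ by multiplication by the unimodular function $(1-\rho z)/|1-\rho z|$ gives the operator
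$$
f\longmapsto\frac{|1-\rho\lambda z|}{|1-\rho z|}\,f(\lambda z).
$$
Identify $f$ with the vector function $x\mapsto(f(e^{i(x+k\omega)}))_k$ on $[0,2\pi/n)$. The operator then becomes multiplication by the continuous matrix function $A(x)$. Replacing $x$ by $x+2\pi/n$ only permutes the coordinates cyclically, and the first assertion follows.

The Hermitian matrix $\Re(e^{i\theta}A(0))$ has trace zero. It is nonzero: this is clear for $n\ge3$, and for $n=2$ it holds because the two weights of $A(0)$ differ. Hence it has a positive eigenvalue.
\end{proof}

We need the determinant of a cyclic tridiagonal matrix. Suppose that $\Lambda$ is diagonal with entries $\delta_k$, and that $Be_k=\beta_ke_{k+1}$, where $(e_k)_{k\in\Z/n\Z}$ is an orthonormal basis. Expansion over permutations gives
\begin{equation}\label{Cyc}
\det(\Lambda-B-B^*)=\sum_M(-1)^{|M|}\prod_{k\in M}|\beta_k|^2\prod_{k\notin M\cup(M+1)}\delta_k\;-\;2\,\Re\prod_k\beta_k .
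\end{equation}
Here $M$ runs over the subsets of $\Z/n\Z$ that are disjoint from $M+1$. The formula is valid for $n=2$ as well. In particular, for real $r$,
\begin{equation}\label{Char}
\det\bigl(2rI-2\,\Re(e^{i\theta}A(x))\bigr)=Q(r,x)-2\cos n\theta,
\end{equation}
where
$$
Q(r,x)=\sum_M(-1)^{|M|}(2r)^{n-2|M|}\prod_{k\in M}\frac{y_{k+1}(x)}{y_k(x)} .
$$
Formula (\ref{Char}) is familiar from the study of a single weighted shift matrix; see, e.g., \cite{TW}. Our task is to maximize over $x$. This is possible because the dependence on $x$ can be made explicit, in the manner of Chambers' formula for Harper's operator \cite{Cha}.

Let $T_n$ be the Chebyshev polynomial, so that $T_n(\cos t)=\cos nt$. For real $r$, define
\begin{equation}\label{Polys}
\tau(r)=e^{in\omega/2}\,T_n(re^{-i\omega/2}),\qquad
R(r)=\tfrac12(1-\rho^n)^2\,Q(r,0)+2\rho^n\,\Re\tau(r).
\end{equation}
Note that $e^{in\omega/2}=\pm1$. The preimage of $[-1,1]$ under $T_n$ is $[-1,1]$, and $e^{-i\omega/2}$ is not real. Therefore
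\begin{equation}\label{NotReal}
\tau(r)\notin[-1,1]\qquad\text{for }r>0 .
\end{equation}

\begin{proposition}\label{PCham}
For real $r,\theta,x$, put
$$
\Delta(r,\theta,x)=\tfrac12\,|1-\rho^ne^{inx}|^2\,\det\bigl(2rI-2\,\Re(e^{i\theta}A(x))\bigr).
$$
Then
\begin{equation}\label{Cham}
\Delta(r,\theta,x)=R(r)-(1+\rho^{2n})\cos n\theta-2\rho^n\,\Re\bigl(e^{inx}(\tau(r)-\cos n\theta)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ and $Z$ be the diagonal matrices with entries $y_k$ and $\lambda^k$, and let $(Db)_k=b_{k+1}$. Then
$$
A(x)=Y^{-1/2}DY^{1/2},\qquad Y=(1+\rho^2)I-\rho(e^{ix}Z+e^{-ix}Z^*),
$$
and $\det Y=|1-\rho^ne^{inx}|^2$. Multiplying $rI-\Re(e^{i\theta}A(x))$ on both sides by $Y^{1/2}$, we get
$$
\Delta(r,\theta,x)=2^{n-1}\det\bigl(rY-\Re(e^{i\theta}DY)\bigr).
$$
The matrix on the right equals $\Lambda-\rho(e^{ix}B+e^{-ix}B^*)$, where
$$
\Lambda=(1+\rho^2)\bigl(rI-\Re(e^{i\theta}D)\bigr),\qquad
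B=rZ-\tfrac12\bigl(e^{i\theta}DZ+e^{-i\theta}ZD^*\bigr).
$$
In the orthonormal basis $e_j=n^{-1/2}(\lambda^{jk})_k$ we have $De_j=\lambda^je_j$ and $Ze_j=e_{j+1}$. Hence $\Lambda$ is diagonal in this basis, and $Be_j=\beta_je_{j+1}$ with
$$
\beta_j=r-e^{i\omega/2}\cos\bigl(\theta+(j+\tfrac12)\omega\bigr).
$$
Comparing zeros for generic $t$ shows that
$$
\prod_j\bigl(z-\cos(t+j\omega)\bigr)=2^{1-n}\bigl(T_n(z)-\cos nt\bigr).
$$
Taking $z=re^{-i\omega/2}$ and $t=\theta+\omega/2$, we obtain $\prod_j\beta_j=2^{1-n}(\tau(r)-\cos n\theta)$. Now (\ref{Cyc}) gives
$$
\Delta(r,\theta,x)=E(r,\theta)-2\rho^n\,\Re\bigl(e^{inx}(\tau(r)-\cos n\theta)\bigr),
$$
where $E$ does not depend on $x$. Setting $x=0$ and using (\ref{Char}), we find that $E(r,\theta)=R(r)-(1+\rho^{2n})\cos n\theta$.
\end{proof}

\begin{theorem}\label{TFinite}
Let $\phi$ be an automorphism of order $n\ge2$ with a nonzero fixed point in $\U$, and let $R$ and $\tau$ be given by {\rm(\ref{Polys})}.
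\begin{itemize}
\item[(a)] The support function $h(\theta)$ of $W(C_\phi)$ is the largest real solution $r$ of
\begin{equation}\label{Main}
R(r)-(1+\rho^{2n})\cos n\theta=2\rho^n\,|\tau(r)-\cos n\theta| .
\end{equation}
\item[(b)] $h(\theta)$ is a strictly increasing function of $\cos n\theta$, and $h$ is real-analytic on $\R$.
\item[(c)] The boundary of $W(C_\phi)$ contains no circular arc, no line segment, and no corner. In particular, neither $W(C_\phi)$ nor its closure is a disc.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G(r,\theta)$ be the left side of (\ref{Main}) minus the right side. By (\ref{Cham}),
$$
G(r,\theta)=\min_x\Delta(r,\theta,x).
$$
By Proposition~\ref{PFib}, the matrix $rI-\Re(e^{i\theta}A(x))$ is positive definite for all $x$ when $r>h(\theta)$. When $r=h(\theta)$, it is positive semidefinite for all $x$ and singular for some $x$. So $G(r,\theta)>0$ for $r>h(\theta)$, while $G(h(\theta),\theta)=0$. This proves (a), and shows that $h(\theta)$ depends only on $\cos n\theta$.

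Suppose that $\cos n\theta_1<\cos n\theta_2$. Choose $x$ so that $h(\theta_1)$ is an eigenvalue of $\Re(e^{i\theta_1}A(x))$. By (\ref{Char}),
$$
Q(h(\theta_1),x)-2\cos n\theta_2=2\cos n\theta_1-2\cos n\theta_2<0 .
$$
The polynomial $Q(\cdot,x)-2\cos n\theta_2$ has positive leading coefficient, so it has a zero larger than $h(\theta_1)$. That zero is an eigenvalue of $\Re(e^{i\theta_2}A(x))$. Hence $h(\theta_2)>h(\theta_1)$.

To prove analyticity, fix $\theta_0$ and put $r_0=h(\theta_0)>0$. The matrix $H(x)=r_0I-\Re(e^{i\theta_0}A(x))$ is positive semidefinite for all $x$ and is singular at some point $x_0$. By (\ref{Cham}) and (\ref{NotReal}),
\begin{equation}\label{Second}
\Delta(r_0,\theta_0,x)=\kappa\,\bigl(1-\cos n(x-x_0)\bigr)\qquad\text{with }\kappa>0 .
\end{equation}
We claim that $\ker H(x_0)$ is one-dimensional. If $b$ is a unit vector in this kernel, the smooth function $\langle H(x)b,b\rangle$ attains its minimum value $0$ at $x_0$. It is therefore $O((x-x_0)^2)$, uniformly in $b$. If the kernel had dimension at least two, the min-max principle would make the two smallest eigenvalues of $H(x)$ both $O((x-x_0)^2)$. Then $\det H(x)=O((x-x_0)^4)$, which contradicts (\ref{Second}).

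Thus $r_0$ is a simple zero of $\Delta(\cdot,\theta_0,x_0)$. By (\ref{NotReal}), $G$ is real-analytic for $r>0$. Since $G(r,\theta_0)\le\Delta(r,\theta_0,x_0)$ with equality at $r_0$, the two sides have the same derivative there, and so $\partial_rG(r_0,\theta_0)\ne0$. The function $h$ is continuous and satisfies $G(h(\theta),\theta)=0$. The implicit function theorem now shows that $h$ is real-analytic near $\theta_0$. This completes the proof of (b).

A line segment in the boundary would produce a point at which $h$ is not differentiable. A circular arc or a corner would give $h(\theta)=c+\Re(e^{i\theta}z_0)$ on an interval, for some constants $c$ and $z_0$. By analyticity this would hold for all $\theta$. Since $h$ has period $2\pi/n$ and $n\ge2$, we would have $z_0=0$. Then $h$ would be constant, contrary to (b).
\end{proof}

For $\omega=2\pi/n$ and small $n$, the polynomials in (\ref{Main}) are as follows:
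$$
\begin{array}{c|l|l}
n&R(r)&\tau(r)\\ \hline
2&2(1+\rho^4)r^2-(1+4\rho^2+\rho^4)&2r^2+1\\
3&4(1+\rho^6)r^3-3(1+\rho^2)^3r&4r^3+3e^{-i\pi/3}r\\
4&8(1+\rho^8)r^4-8(1+\rho^2)^2(1+\rho^4)r^2+1+4\rho^4+\rho^8&8r^4-8ir^2-1
\end{array}
$$
The first row gives $h(\theta)^2=\cos^2\theta+4\rho^2/(1-\rho^2)^2$, which describes the known ellipse with foci $\pm1$. The second row covers the case treated in \cite{GZ}.

Theorems~\ref{TTrans} and~\ref{TFinite}, together with the description of rotations at the start of this section, yield the following.

\begin{corollary}\label{CDisc}
For an inner function $\phi$, the closure of $W(C_\phi)$ is a disc if and only if $\phi$ has infinite order.
\end{corollary}

\section{Openness when $\phi$ fixes a point of $\U$ or has zero step}\label{SOpen}

So far we have described only the closure of $W(C_\phi)$. By Theorem~\ref{TTrans}, a function that produces a boundary point of $W(C_\phi)$ is extremal in all of $L^2$. This is a strong condition on a member of $H^2$.

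\begin{lemma}\label{LExt}
Let $\phi$ be inner, and suppose that $W(C_\phi)$ is not open. Then there are $\theta\in\R$ and a unit vector $f\in H^2$ such that
\begin{equation}\label{Eig}
e^{i\theta}\Ct f+e^{-i\theta}\Ct^{\,*}f=2h(\theta)f\qquad\text{in }L^2 .
\end{equation}
If $\phi$ has infinite order, then also $e^{i\theta}(f\circ\phi)\bar f>0$ a.e.
\end{lemma}

\begin{proof}
Some point $\langle C_\phi f,f\rangle$ with $\|f\|=1$ lies on the boundary of the convex set $W(C_\phi)$. Hence $\Re(e^{i\theta}\langle C_\phi f,f\rangle)=h(\theta)$ for some $\theta$. By Theorem~\ref{TTrans}, the operator $h(\theta)I-\Re(e^{i\theta}\Ct)$ is positive on $L^2$. Its quadratic form vanishes at $f$, so it annihilates $f$. This is (\ref{Eig}).

If $\phi$ has infinite order, then $h(\theta)=w(\Ct)$, and so
$$
h(\theta)=\Re\int e^{i\theta}(f\circ\phi)\bar f\,dm\le\int|f\circ\phi|\,|f|\,dm\le h(\theta).
$$
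Equality holds throughout. Since $f$ and $f\circ\phi$ are nonzero a.e., the last assertion follows.
\end{proof}

\begin{proposition}\label{PEll}
If $\phi$ is an elliptic automorphism with $\phi(0)\ne0$, then $W(C_\phi)$ is open.
\end{proposition}

\begin{proof}
Suppose not. We use the notation of Lemma~\ref{LConj}, with $\rho>0$ and $\lambda=e^{i\omega}$, $0<\omega<2\pi$. That lemma carries (\ref{Eig}) to the same equation for $V$, still with a nonzero $f\in H^2$. Computing $V^*$ on $L^2$, we get
$$
e^{i\theta}\,\frac{1-\rho\lambda z}{1-\rho z}\,f(\lambda z)+e^{-i\theta}\,\frac{z-\rho}{z-\rho\lambda}\,f(\bar\lambda z)=2h(\theta)f(z)
$$
a.e.\ on $\partial\U$. After multiplication by $z-\rho\lambda$ this is an identity between $H^2$ functions, so it holds near $z=0$. Let $k\geq 0$ be the order of vanishing of $f$ at $0$. Comparing the coefficients of $z^k$ gives
$$
2h(\theta)=e^{i\theta}\lambda^k+e^{-i\theta}\lambda^{-k-1}=2e^{-i\omega/2}\cos\bigl(\theta+(k+\tfrac12)\omega\bigr).
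$$
The right side is either zero or nonreal. But $h(\theta)>0$. For finite order this is part of Proposition~\ref{PFib}. For infinite order it follows from Theorem~\ref{TTrans}, because $1\in W(C_\phi)$.
\end{proof}

Call $\phi$ {\it contracting} if, for all $z,z'\in\U$, the hyperbolic distance between $\phi^{[j]}(z)$ and $\phi^{[j]}(z')$ tends to $0$. A selfmap that fixes a point of $\U$ and is not an automorphism is contracting, since its iterates converge to that point. The other contracting maps are the parabolic maps of zero hyperbolic step; see \cite[Chapter 4]{Aba}.

\begin{proposition}\label{PContr}
If $\phi$ is a contracting inner function with $\phi(0)\ne0$, then $W(C_\phi)$ is an open disc centered at the origin.
\end{proposition}

\begin{proof}
A contracting map has infinite order, so by Theorem~\ref{TTrans} we need only prove openness. If it fails, take $f$ and $\theta$ from Lemma~\ref{LExt}. The function $\chi=f/|f|$ satisfies $\chi\circ\phi=e^{-i\theta}\chi$. By (\ref{PI}), $H=P[\chi]$ satisfies $H\circ\phi=e^{-i\theta}H$. Hence, for $z,z'\in\U$,
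$$
|H(z)-H(z')|=|H(\phi^{[j]}(z))-H(\phi^{[j]}(z'))|\le\|P_{\phi^{[j]}(z)}-P_{\phi^{[j]}(z')}\|_{L^1}.
$$
The right side tends to $0$ by Harnack's inequality. Thus $\chi$ is constant. The $H^2$ function $\bar\chi f$ is then real on the circle, so $f$ is constant. Equations (\ref{Eig}) and (\ref{TO}) now give $e^{i\theta}+e^{-i\theta}P_{\phi(0)}=2h(\theta)$. So $P_{\phi(0)}$ is constant, which means that $\phi(0)=0$, a contradiction.
\end{proof}

The two propositions together give the following result.

\begin{theorem}\label{TFix}
If $\phi$ is an inner function that fixes a point of $\U$ and $\phi(0)\ne0$, then $W(C_\phi)$ is open.
\end{theorem}

In particular, in the setting of Theorem~\ref{TFinite},
$$
W(C_\phi)=\{z\in\C:\Re(e^{i\theta}z)<h(\theta)\text{ for all }\theta\},
$$
with $h$ given by (\ref{Main}).

\section{Automorphisms with Denjoy--Wolff point on $\partial\U$}\label{SBdry}

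For parabolic and hyperbolic automorphisms, we replace $U_p$ by a unitary weighted composition operator that sends the Denjoy--Wolff point to infinity. These maps have infinite order, so $h$ is the constant $w=w(C_\phi)$.

\begin{proposition}\label{PPar}
If $\phi$ is a parabolic automorphism, then $W(C_\phi)$ is an open disc of radius greater than $1$.
\end{proposition}

\begin{proof}
If $w\le1$, Berger's inequality gives $\|C_{\phi^{[j]}}\|\le2$ for all $j$. This is impossible because $|\phi^{[j]}(0)|\to1$. So $w>1$.

Let $\sigma$ be the conformal map of the upper halfplane onto $\U$ that takes $i$ to $0$ and $\infty$ to the fixed point of $\phi$. Then $\sigma^{-1}\circ\phi\circ\sigma$ is translation by a real number $b\ne0$. The unitary map $u\mapsto(\pi(1+x^2))^{-1/2}\,u\circ\sigma$ from $L^2$ onto $L^2(\R)$ conjugates $\Ct$ to
$$
v\longmapsto a(x)\,v(x+b),\qquad a(x)=\left(\frac{1+(x+b)^2}{1+x^2}\right)^{1/2}.
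$$
Suppose that $W(C_\phi)$ is not open, and let $v$ be the image of the function $f$ from Lemma~\ref{LExt}. By (\ref{Eig}),
$$
2w\,|v(x)|\le a(x)\,|v(x+b)|+a(x-b)\,|v(x-b)|\qquad\text{a.e.}
$$
Let $\nu_k$ be the $L^2$ norm of $v$ on $I_k=[k|b|,(k+1)|b|]$. Fix $\eta\in(1,w)$, and define $t\in(0,1)$ by $t+1/t=2w/\eta$. Since $a(x)\to1$ as $x\to\infty$, there is $k_0$ such that
$$
(t+1/t)\,\nu_k\le\nu_{k+1}+\nu_{k-1}\qquad(k>k_0).
$$
The sequence $\nu_k-\nu_{k_0}t^{k-k_0}$, $k\ge k_0$, satisfies the same inequality, vanishes at $k_0$, and tends to $0$. Because $t+1/t>2$, it cannot have a positive maximum. Hence $\nu_k\le\nu_{k_0}t^{k-k_0}$.

By Jensen's inequality, there is $\epsilon>0$ such that $\int_{I_k}\log|v|\,dx\le-\epsilon k$ for all large $k$. Consequently
$$
\int_\R\frac{\bigl|\log|v(x)|\bigr|}{1+x^2}\,dx=\infty .
$$
Since $\log(1+x^2)/(1+x^2)$ is integrable, it follows that $\log|f|\notin L^1$. This is impossible for a nonzero $f\in H^2$.
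\end{proof}

Now let $\phi$ be hyperbolic, with attracting fixed point $\xi$ and repelling fixed point $\xi'$. Put
$$
s=\phi'(\xi)^{-1/2}>1,\qquad c=\tfrac12|\xi+\xi'|\in[0,1).
$$
Thus $s$ is the spectral radius of $C_\phi$, and $c$ is the distance from the origin to the chord joining the fixed points. The antipodal case settled in \cite{BS} is $c=0$.

\begin{theorem}\label{THyp}
If $\phi$ is a hyperbolic automorphism, then $W(C_\phi)$ is an open disc. Its radius $w$ depends only on $s$ and $c$, and is nondecreasing in $c$. For each $s>1$ there is a number $c_*(s)$ with
$$
\frac{(s^2-1)^{3/2}}{\sqrt2\,(s+1)(s^2+1)}\le c_*(s)<1
$$
such that $w=s$ when $c\le c_*(s)$, and $w>s$ when $c>c_*(s)$.
\end{theorem}

\begin{proof}
Choose a conformal map $\sigma$ of the upper halfplane onto $\U$ with $\sigma(\infty)=\xi$, $\sigma(0)=\xi'$, and $\sigma^{-1}(0)=e^{i\gamma}$ for some $\gamma\in(0,\pi)$. Then $\sigma^{-1}\circ\phi\circ\sigma$ is multiplication by $s^2$. The two arcs between $\xi$ and $\xi'$ have lengths $2\gamma$ and $2\pi-2\gamma$, so $c=|\cos\gamma|$. In the coordinate $x=\pm e^t$ on the two half-lines, $m$ becomes
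$$
\frac{\sin\gamma}{\pi}\,\frac{dt}{2\cosh t\mp2\cos\gamma}.
$$
Multiplying by the square root of this density, we find that $\Ct$ is unitarily equivalent to $J_+\oplus J_-$ on $L^2(\R)\oplus L^2(\R)$, where
$$
(J_\pm v)(t)=\left(\frac{y_\pm(t+\ell)}{y_\pm(t)}\right)^{1/2}v(t+\ell),\qquad y_\pm(t)=2\cosh t\pm2c,\qquad \ell=2\log s.
$$
Each summand corresponds to the functions supported on one of the two arcs. By Theorem~\ref{TTrans}, $w$ depends only on $s$ and $c$.

We have $y_+(t+\ell)<s^2y_+(t)$ for all $t$, so $\|J_+v\|<s\|v\|$ for $v\ne0$. Since $w\ge s$, the operator $\Re(e^{i\theta}J_+)$ does not have $w$ as an eigenvalue. Every solution $f$ of (\ref{Eig}) therefore vanishes on one of the two arcs. No nonzero function in $H^2$ does so, and Lemma~\ref{LExt} shows that $W(C_\phi)$ is open.

For a continuous real function $y$ and a compactly supported $g\in L^2(\R)$, define
$$
F_r(y,g)=r\int y\,|g|^2\,dt-\Re\int y(t+\ell)\,g(t+\ell)\,\overline{g(t)}\,dt .
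$$
The substitution $v=y_\pm^{1/2}g$ shows that $w\le r$ if and only if $F_r(y_+,g)\ge0$ and $F_r(y_-,g)\ge0$ for all such $g$. Now $F_r$ is linear in $y$, and for $0\le c'\le c$ the functions $2\cosh t\pm2c'$ are convex combinations of $y_+$ and $y_-$. Hence $w$ is nondecreasing in $c$. Since $F_r(y_\pm,g)$ is continuous in $c$, the set of $c$ for which $w=s$ is relatively closed in $[0,1)$. This set omits all $c$ near $1$, because
$$
2w\ge\|J_-\|\ge\left(\frac{y_-(\ell)}{y_-(0)}\right)^{1/2}\ge\frac{s-1/s}{\sqrt{2-2c}} .
$$

It remains to show that $w=s$ whenever $c$ is at most the stated lower bound for $c_*(s)$. Fix $g$, and put
$$
q=e^{t/2}g,\qquad X_1=\|q(\cdot+\ell)-q\|,\qquad X_2=\|e^{-t}q\|=\|e^{-t/2}g\| .
$$
Direct calculation and the Cauchy--Schwarz inequality give
$$
F_s(e^t,g)=\frac s2X_1^2,\qquad F_s(e^{-t},g)\ge\Bigl(s-\frac1s\Bigr)X_2^2,\qquad |F_s(1,g)|\le(s+1)\|g\|^2 .
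$$
We also have
$$
(s^2-1)\|g\|^2=\int e^{-t}\bigl(|q(t+\ell)|^2-|q(t)|^2\bigr)\,dt\le(s^2+1)X_1X_2 .
$$
By the inequality between arithmetic and geometric means,
$$
F_s(2\cosh t,g)\ge\sqrt{2(s^2-1)}\,X_1X_2\ge\frac{\sqrt2\,(s^2-1)^{3/2}}{s^2+1}\,\|g\|^2 .
$$
Therefore $F_s(y_\pm,g)\ge0$ as soon as $2c(s+1)\le\sqrt2\,(s^2-1)^{3/2}/(s^2+1)$, and the proof is complete.
\end{proof}

Combining Corollary~\ref{CDisc}, Propositions~\ref{PEll} and~\ref{PPar}, and Theorem~\ref{THyp}, we obtain a description that covers all automorphisms.

\begin{corollary}
Let $\phi$ be an automorphism of $\U$ that is not a rotation. Then $W(C_\phi)$ is open. If $\phi$ has infinite order, $W(C_\phi)$ is the open disc centered at $0$ whose radius is given by Proposition~\ref{PRad}. If $\phi$ has finite order, $W(C_\phi)$ is not a disc, and its support function is given by {\rm(\ref{Main})}.
\end{corollary}

Two points are not settled here. Proposition~\ref{PRad} characterizes the radius for maps of infinite order, but we have no closed formula for it in general, nor one for $c_*(s)$. Also, for inner functions of hyperbolic or parabolic automorphic type that are not automorphisms, we do not know whether the disc $W(C_\phi)$ is always open.

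\end{document}
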